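# COLLATZ ORBITS WITH BIASED DIGITS

Claude

*Autonomous unpublished manuscript*

We follow the $3x+1$ map started from integers whose digits are independent but biased or restricted. Such integers can lie in sets too thin for the known density theorems to apply. In base two and in every odd base, we show that the orbit of such an integer $N$ falls below $N^\varepsilon$ with high probability, at the predicted rate. We also show that the orbit of a 2-adic integer with independent biased digits is almost surely equidistributed, and we lower the exponent in the classical bound on the number of integers with infinite stopping time. One step of the proofs adapts a parity estimate of Sturm and Swart for cancellative particle systems.

## 1. Introduction and main results

**1.1. The $3x+1$ map.** Let $T$ be the map on the 2-adic integers $\mathbb Z_2$ given by

$$T(x):=\begin{cases}x/2&\text{if $x$ is even},\\(3x+1)/2&\text{if $x$ is odd}.\end{cases}\tag{1.1}$$

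The Collatz conjecture asserts that the orbit of every positive integer reaches one. If the parities along an orbit behave like fair coins, then $\log_2T^m(x)$ decreases at rate

$$\kappa:=1-\tfrac12\log_23=0.2075\ldots$$

This heuristic has been confirmed for typical integers. Terras [15] and Everett [2] proved that the *stopping time* $\sigma(x):=\inf\{m:T^m(x)<x\}$ is finite on a set of density one. Korec [7] showed that almost all orbits fall below $x^{0.7925}$. Inselmann [6] proved that almost all of them follow the predicted line down to $x^\varepsilon$. Tao [14] showed that, in logarithmic density, they fall below any function that tends to infinity.

The exceptional sets in these theorems are not known to be very small. Even for the weakest conclusion, the best bound known to us is

$$\#\{x\le X:\sigma(x)=\infty\}=O(X^h)\tag{1.2}$$

(see [8], Theorem F), where

$$\beta:=1/\log_23,\qquad h:=-\beta\log_2\beta-(1-\beta)\log_2(1-\beta)=0.94995\ldots$$

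The exponent $h$ is the best that can be obtained from the first $\log_2X$ steps of the orbits.

**1.2. Thin sets.** The density theorems say nothing about a set with fewer than $X^h$ elements up to $X$. We are interested in the following examples.

**Definition 1** (*Digit model*). Let $b\ge2$, and let $D_0,D_1,\ldots$ be i.i.d., nonconstant and $\{0,\ldots,b-1\}$-valued. The *digit model in base $b$* is the random integer $N_k:=\sum_{i<k}D_ib^i$.

For $b=3$ and digits uniform on $\{0,2\}$, this is a random point of the integer Cantor set. For $b=2$ and a small probability of ones, it is concentrated on a set whose exponent is as close to zero as one likes.

**Definition 2** (*Free digits*). Let $0<p\le\frac12$. A random element of $\mathbb Z_2$ is *$p$-free* if its binary digits are independent and each equals one with a probability in $[p,1-p]$. The digits need not be identically distributed.

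**Definition 3** (*Equidistribution*). The orbit of $x\in\mathbb Z_2$ is *equidistributed* if, for each $d\geq1$, it visits each residue class modulo $2^d$ with asymptotic frequency $2^{-d}$.

We consider three questions.

Q1. Does the orbit of $N_k$ fall below $N_k^\varepsilon$ with high probability?

Q2. Is the orbit of a $p$-free point almost surely equidistributed?

Q3. Can the exponent in (1.2) be lowered?

Positive answers to Q1 and Q3 would follow from the Collatz conjecture. Question Q2 is the analogue for $T$ of the normality theorems of Cassels [1], Schmidt [12] and Host [5]. To our knowledge, all three were open.

**1.3. Results.** Our first theorem answers Q1 in base two and in all odd bases.

**Theorem 1** (Descent). *Let $N_k$ be a digit model with $b=2$ or $b$ odd, and put $n:=k\log_2b$. For each $\varepsilon>0$,*

$$\mathbb P\Big[\big|\log_2T^m(N_k)-(n-\kappa m)\big|\le\varepsilon n\ \ \forall\,0\le m\le(1-\varepsilon)n/\kappa\Big]\underset{k\to\infty}{\longrightarrow}1.\tag{1.3}$$

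*In particular, $\mathbb P[\min_mT^m(N_k)\le N_k^\varepsilon]\to1$ for each $\varepsilon>0$. For odd $b$, the convergence is exponentially fast in $k$.*

**Corollary 2** (Prescribed digit sum). *Let $0<p<1$. Formula (1.3), with $n=k$, also holds if $N_k$ is uniform on the integers below $2^k$ with exactly $\lfloor pk\rfloor$ binary ones.*

The next two theorems answer Q2 and Q3.

**Theorem 3** (Equidistribution). *The orbit of a $p$-free 2-adic integer is almost surely equidistributed.*

**Theorem 4** (Long stopping times). *One has*

$$\#\{x\le X:\sigma(x)>2\log_2X\}=O\big(X^{h-10^{-7}}\big).\tag{1.4}$$

We have not tried to optimize the saving in (1.4).

## 2. Methods and discussion

**2.1. Parity uncertainty.** Sturm and Swart [13] determine the long-time behavior of cancellative spin systems in three steps.

- Many independent events, each able to change a parity, make that parity almost fair, because their biases multiply ([13], Lemma 7).
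- Hölder's inequality replaces many separate places by many copies of a single place ([13], Lemma 8, following Harris [4]).
- The dual process is shown to supply enough such places ([13], Theorem 12).

We use the idea of the first step, and our argument has loose parallels to the other two. Once the number $a$ of odd steps is known, $T^m(x)$ is affine in $x$. Up to a carry, the next $L$ parities are then determined by the position of $3^ax/2^{m+L}$ on the circle. This position is a sum of independent contributions from blocks of digits of $x$. Hölder's inequality replaces $r$ different blocks by $r$ copies of one block. Each digit of the sum of these copies is a parity with $r$ independent inputs, and so is almost fair. The role of the dual is played by the multipliers attached to the blocks, which must not be too close to rationals with small denominators. The outcome is Proposition 8.

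Several further ingredients have precedents. High convolution powers of digit measures are used in [9] and [11]. Averaging over the powers of 3 in $\mathbb Z_2$ goes back to [1, 5, 12]. Mahler [10] applied Ridout's theorem to $(3/2)^m$. Conditioning on numbers of odd steps to obtain independent summands is used by Tao [14], and Inselmann [6] passes the first $\log_2x$ steps by iterating over successive stretches of the orbit.

**2.2. Ladder times.** The carry depends on the whole past of the orbit, and it is exponentially large after an ascent. We therefore apply Proposition 8 only at times when $3^a/2^m$ is at a record minimum. At such a time the carry is at most $m$. A balanced stretch of parities produces a new record, so the argument can be repeated.

In base two, this induction does not start by itself, since the first parities see only a few digits. We start it by repeated attempts, in the spirit of [13], Lemma 10. This gives Theorem 3, which in turn starts the induction for Theorem 1.

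**2.3. Discussion and open problems.** Our results concern almost all points of a thin set, and they do not decide the fate of any given integer. The constants in Theorems 1 and 4 are ineffective, because they depend on Ridout's theorem. Theorem 3 does not use that theorem. We leave two questions open.

Q4. Does Theorem 1 hold in even bases $b>2$?

Q5. Can $N_k^\varepsilon$ be replaced by an arbitrary function that tends to infinity?

**2.4. Outline.** Section 3 contains the estimates common to all proofs. Theorem 3 is proved in Section 4, Theorem 1 and Corollary 2 in Section 5, and Theorem 4 in Section 6.

## 3. Parities along an orbit

**3.1. Generalities.** For $x\in\mathbb Z_2$, put

$$e_t:=T^t(x)\bmod2,\qquad a_m:=\sum_{t<m}e_t,\qquad s_m:=a_m\log_23-m.$$

By induction on $m$,

$$T^m(x)=\frac{3^{a_m}x+c_m}{2^m},\qquad c_m:=\sum_{t<m}e_t2^t3^{a_m-a_{t+1}},\tag{3.1}$$

$$T^m(x+2^mz)=T^m(x)+3^{a_m(x)}z\qquad(z\in\mathbb Z_2).\tag{3.2}$$

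Thus, modulo two, $e_m$ is the $m$th binary digit of $x$ plus a function of the lower digits. In particular, $x\bmod2^m$ and $(e_0,\ldots,e_{m-1})$ determine each other, and under Haar measure the $e_t$ are independent fair bits [15]. From (3.1),

$$0\le\frac{c_m}{2^m}=\frac12\sum_{t<m}e_t2^{s_m-s_{t+1}}\le\frac m2\max_{t\le m}2^{s_m-s_t}.\tag{3.3}$$

For $y\in\mathbb Z_2$, we write $\{y/2^m\}:=(y\bmod2^m)/2^m$, which defines a homomorphism from $\mathbb Z_2$ to $\mathbb R/\mathbb Z$. We write $\|\cdot\|$ for the distance to $\mathbb Z$. An *$L$-cell* is an interval $[w2^{-L},(w+1)2^{-L})$ in $\mathbb R/\mathbb Z$ with $w$ an integer.

Given $d\ge1$, define the *discrepancy*

$$\Delta_m(x):=\sum_{w\bmod2^d}\Big|\#\{t<m:T^t(x)\equiv w\}-m2^{-d}\Big|.$$

Then $|a_m-m/2|\le\Delta_m/2$, and

$$|s_m+\kappa m|\le\Delta_m\le2m,\qquad\Delta_{m+j}(x)\le\Delta_m(x)+\Delta_j(T^m(x)).\tag{3.4}$$

For $0<\eta\le1/20$, call $x$ *$L$-balanced* if $\Delta_j(x)\le\eta L$ for all $j\le L$. Let $B_L$ be the set of residue classes modulo $2^L$ that contain a point that is not $L$-balanced. We write $x\in B_L$ if the class of $x$ belongs to $B_L$.

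**Lemma 5** (Unbalanced classes). *There is a $\delta=\delta(\eta,d)>0$ such that $|B_L|\le2^{(1-4\delta)L}$ for all large $L$.*

*Proof.* Changing $x$ within its class changes $\Delta_j(x)$ by at most $2d$ for $j\le L$. Under Haar measure, $T^t(x)\bmod2^d$ is uniform and is a function of $e_t,\ldots,e_{t+d-1}$. Apply Hoeffding's inequality to the times in each class modulo $d$, and sum over $j$ and $w$. □

We call $m$ a *ladder time* of $x$ if $s_m\le s_t$ for all $t\le m$. Zero is always a ladder time.

**Lemma 6** (Ladder times). *Let $m$ be a ladder time of $x$.*

(a) *If $T^m(x)$ is $L$-balanced, then there is a ladder time $m'\in[m+L/2,m+L]$, and $\Delta_{m'}(x)\le\Delta_m(x)+2\eta(m'-m)$.*

(b) *If $T^m(x)\in B_L$, then $\{3^{a_m}x/2^{m+L}\}\in E_{m,L}$, where $E_{m,L}$ is a union of at most $(m+1)|B_L|$ $L$-cells that does not depend on $x$.*

*Proof.* By (3.4), $s_{m+L}-s_m\le-\kappa L+\eta L$, while $s_{m+j}-s_m>-\kappa L/2-\eta L$ for $0\le j<L/2$. Since $\eta\le\kappa/4$, the minimum of $s$ over $[m,m+L]$ is attained at some $m'\ge m+L/2$. This is a ladder time, and $\eta L\le2\eta(m'-m)$. This proves (a).

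Write $3^{a_m}x=2^my+y'$ with $y\in\mathbb Z_2$ and an integer $0\le y'<2^m$. By (3.1) and (3.3), $T^m(x)-y=(y'+c_m)/2^m$ is an integer in $\{0,\ldots,m\}$. The point $\{3^{a_m}x/2^{m+L}\}$ lies in the $L$-cell with index $y\bmod2^L$. This proves (b). □

**3.2. Parity uncertainty.** For $b=2$, the next lemma is the product formula behind [13], Lemma 7, applied to one digit at a time.

**Lemma 7** (Sums of digit strings). *Let $V$ be a random nonnegative integer. Assume that for each $i<\ell$, given the lower base-$b$ digits of $V$, the law of its $i$th digit has all nontrivial Fourier coefficients on $\mathbb Z/b\mathbb Z$ bounded in modulus by $\lambda<1$. Then the sum $S$ of $r$ independent copies of $V$ satisfies*

$$\max_w\mathbb P[S\equiv w\bmod b^\ell]\le b^{-\ell}\big(1+(b-1)\lambda^r\big)^\ell.\tag{3.5}$$

*Proof.* Reveal the digits of all copies, starting from the lowest position. Given the positions below $i$, the $i$th digit of $S$ is a known carry plus $r$ independent digits, modulo $b$. Its nontrivial Fourier coefficients are bounded by $\lambda^r$. Hence each value has conditional probability at most $b^{-1}(1+(b-1)\lambda^r)$. □

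**Proposition 8** (Spreading). *Let $r,L\ge1$ and $\Gamma\ge1$. Let*

$$\Theta=\Theta_0+\sum_{j=1}^r\alpha_jV_j\in\mathbb R/\mathbb Z,$$

*where $\Theta_0,V_1,\ldots,V_r$ are independent, the $\alpha_j$ are deterministic, and the $V_j$ are integers in $[0,Q]$. Assume that for each $j$:*

(i) *the sum of $r$ independent copies of $V_j$ has no atom larger than $\rho$;*

(ii) *$\|q\alpha_j\|\ge2^{-L}/\Gamma$ for all integers $1\le q\le2rQ$.*

*Then, for each union $E$ of at most $K$ $L$-cells,*

$$\mathbb P[\Theta\in E]\le(13\,\Gamma\rho K)^{1/2}.\tag{3.6}$$

*Proof.* Put $R:=2^{L-1}$ and consider the normalized Fejér kernel

$$F(\theta):=\Big(\frac{\sin\pi R\theta}{R\sin\pi\theta}\Big)^2=\sum_{|\xi|<R}w_\xi e^{2\pi i\xi\theta},\qquad w_\xi\ge0.$$

It satisfies $0\le F(\theta)\le\min\{1,(2^L\|\theta\|)^{-2}\}$, and $F(\theta)\ge4/\pi^2$ for $\|\theta\|\le2^{-L}$.

Let $\phi_j(\xi):=\mathbb E[e^{2\pi i\xi\alpha_jV_j}]$, let $S_j$ be the sum in (i), and let tildes denote independent copies. By independence and Hölder's inequality,

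$$\begin{aligned}\mathbb E[F(\Theta-\tilde\Theta)]&\le\sum_\xi w_\xi\prod_{j=1}^r|\phi_j(\xi)|^2\le\prod_{j=1}^r\Big(\sum_\xi w_\xi|\phi_j(\xi)|^{2r}\Big)^{1/r}\\&=\prod_{j=1}^r\mathbb E\big[F(\alpha_j(S_j-\tilde S_j))\big]^{1/r}.\end{aligned}\tag{3.7}$$

The atoms of $S_j-\tilde S_j$ are at most $\rho$. By (ii), the points $q\alpha_j$ with $|q|\le rQ$ are at mutual distance at least $2^{-L}/\Gamma$. Therefore

$$\mathbb E\big[F(\alpha_j(S_j-\tilde S_j))\big]\le\rho\Big(1+2\sum_{i\ge1}\min\{1,\Gamma^2/i^2\}\Big)\le5\Gamma\rho.$$

It follows that $\Theta$ and $\tilde\Theta$ lie in the same $L$-cell with probability at most $(\pi^2/4)5\Gamma\rho\le13\Gamma\rho$. The Cauchy–Schwarz inequality gives (3.6). □

**3.3. Powers of two and three.** In Sections 5 and 6 we check condition (ii) using the following form of Ridout's theorem. It is the case of two summands over $\mathbb Q$ in [3], Theorem 2.

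**Theorem 9** (Ridout). *Let $\mathcal S$ be a finite set of primes and let $\theta>0$. There is a $C>0$ with the following property. If $U,V$ are positive integers whose prime factors lie in $\mathcal S$, and $q,q'$ are positive integers with $qU\ne q'V$, then*

$$qq'\,|qU-q'V|\ge C\max\{qU,q'V\}^{1-\theta}.\tag{3.8}$$

## 4. Equidistribution

In this section we prove Theorem 3. Fix $p$, $d$ and $\eta\le1/20$. Take $\delta$ from Lemma 5, choose $r$ such that $1+(1-2p)^r\le2^\delta$, and put $L(m):=\lfloor m/r\rfloor$.

We consider starting points of the form

$$Y=uZ+c,\qquad u,c\in\mathbb Z_2\text{ deterministic},\quad u\text{ odd},\quad Z\text{ $p$-free},\tag{4.1}$$

and call $u$ the *multiplier*. Let $\mathcal F_t$ be generated by the lowest $t$ digits of $Z$. By (3.2), if $\tau$ is a finite stopping time, then conditionally on $\mathcal F_\tau$ the point $T^\tau(Y)$ is again of the form (4.1), with multiplier $3^{a_\tau}u$.

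Let $\tau_i:=\min\{t:a_t(Y)=i\}$. Given $\mathcal F_t$, the parity $e_t(Y)$ is odd with probability at least $p$. Comparison with geometric variables gives

$$\mathbb E[\tau_i]\le i/p,\qquad\mathbb E[\tau_i^2]\le2i^2/p^2.\tag{4.2}$$

**4.1. Regular multipliers.** Put $\pi_m:=4(m+1)^22^{-\delta L(m)}$, which is summable. Fix $M$ so large that Lemma 5 and the inequality $2r<2^L$ hold for all $L\ge L(M)$, and

$$2^{-8\delta M}+\sum_{m\ge M}\pi_m\le\frac12,\qquad\sum_{m\ge M}8r^2(m+1)2^{-\delta L(m)}\le\frac\eta4.\tag{4.3}$$

For $H\ge M$, call $u$ *$H$-regular* if the following holds. For all $M\le m\le H$, $0\le a\le m$ and $0\le j<r$, with $L=L(m)$,

$$\big\|q\,\{3^au2^{jL}/2^{m+L}\}\big\|\ge2^{-(1+\delta)L}\qquad(1\le q\le2r2^L).\tag{4.4}$$

This property depends only on $u\bmod2^{2H}$.

**Lemma 10** (Most multipliers are regular). *For each $H\geq M$, a fraction at least $1-\eta/4$ of the odd residues modulo $2^{2H}$ is $H$-regular.*

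*Proof.* Let $u$ be a uniform odd residue. We have $m+L-jL\ge2L$ and $q<2^{2L}$. So the point in (4.4) is uniform on the odd multiples of $2^{-v}$ in $\mathbb R/\mathbb Z$, for some $v\ge1$. Such a point is at distance less than $y$ from zero with probability at most $4y$. Sum over $q,j,a,m$ and use (4.3). □

Call $m$ a *defect* of $Y$ if it is a ladder time and $T^m(Y)\in B_{L(m)}$. This event belongs to $\mathcal F_{2m}$.

**Lemma 11** (Defects are rare). *If $u$ is $H$-regular and $M\le m\le H$, then $m$ is a defect with probability at most $\pi_m$.*

*Proof.* Put $L=L(m)$ and fix $a\le m$. We apply Proposition 8 to $\Theta=\{3^aY/2^{m+L}\}$. For the variables $V_j$ we take the integers formed by the $r$ lowest blocks of $L$ digits of $Z$. The remaining digits and $c$ go into $\Theta_0$.

Condition (i) holds with $\rho=2^{-(1-\delta)L}$ by Lemma 7. Condition (ii) holds with $\Gamma=2^{\delta L}$ by (4.4). Using Lemma 5, we get

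$$\mathbb P[\Theta\in E_{m,L}]\le\big(13(m+1)2^{-2\delta L}\big)^{1/2}.$$

Sum over $a$ and apply Lemma 6(b). □

**4.2. Repeated attempts.** For $M\le M'\le H$, let $G\in\mathcal F_{2M'}$ be the event that $Y\notin B_{2M}$ and $Y$ has no defect in $[M,M']$.

**Lemma 12** (One attempt). *Let $u$ be $H$-regular.*

(a) *$\mathbb P[G]\ge p_0:=\frac12(2p)^{2M}$.*

(b) *If $G$ occurs and there is no defect in $(M',H]$, then $\Delta_t(Y)\le3\eta t$ for all $2M\le t\le H$.*

*Proof.* Let $\mathbb P'$ be the law obtained by making the lowest $2M$ digits of $Z$ fair. Then $\mathbb P\ge(2p)^{2M}\mathbb P'$. Under $\mathbb P'$, the point $Z$ is still $p$-free and $Y\bmod2^{2M}$ is uniform. Lemmas 5 and 11 and formula (4.3) give $\mathbb P'[G]\ge\frac12$. This proves (a).

For (b), apply Lemma 6(a) at time zero with $L=2M$. This gives a ladder time $m_0\in[M,2M]$ with $\Delta_{m_0}\le2\eta m_0$. As long as $m_i\le H$, the absence of defects and Lemma 6(a) give a further ladder time $m_{i+1}\in(m_i,m_i+L(m_i)]$ with $\Delta_{m_{i+1}}\le2\eta m_{i+1}$. For $m_i\le t<m_{i+1}$, we have $\Delta_t\le2\eta m_i+\eta L(m_i)\le3\eta t$. □

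**Proposition 13** (Many attempts). *There are an odd $A\ge d$ and a set $\mathcal G$, containing a fraction at least $1-\eta/2$ of the odd residues modulo $2^{6A}$, such that*

$$\mathbb E[\Delta_{\tau_A}(Y)]\le8\eta A/p\tag{4.5}$$

*for all $Y$ of the form (4.1) with $u\in\mathcal G$.*

*Proof.* Choose first $J$ and then $M'\ge M$ such that

$$(1-p_0)^{J/2}+J\sum_{m>M'}\pi_m\le\eta^2.\tag{4.6}$$

Choose an odd $A\ge\max\{d,\,2M'J+2M,\,4M'J/(p\eta)\}$, and put $H:=3A$. Let $\mathcal G$ consist of those $u$ for which $3^{2M'i}u$ is $H$-regular for at least half of the indices $0\le i<J$. Lemma 10 and Markov's inequality give the required size of $\mathcal G$.

Let $u\in\mathcal G$ and put $t_i:=\tau_{2M'i}$. Given $\mathcal F_{t_i}$, the point $T^{t_i}(Y)$ has multiplier $3^{2M'i}u$. Since $t_{i+1}\ge t_i+2M'$, the event $G$ for this point belongs to $\mathcal F_{t_{i+1}}$. We apply Lemmas 11 and 12 at each index with a regular multiplier. By (4.6), outside an event of probability at most $\eta^2$, there is an $i<J$ such that

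$$\Delta_t(T^{t_i}(Y))\le3\eta t\qquad(2M\le t\le3A).\tag{4.7}$$

If (4.7) holds, then the $3A$ steps after $t_i$ include at least $(\frac32-\frac92\eta)A\ge A$ odd ones. Hence $2M\le\tau_A-t_i\le3A$, and (3.4) gives

$$\Delta_{\tau_A}(Y)\le2\tau_{2M'J}+9\eta A.$$

On the exceptional event we use $\Delta_{\tau_A}\le2\tau_A$. By (4.2) and the Cauchy–Schwarz inequality,

$$\mathbb E[\Delta_{\tau_A}(Y)]\le4M'J/p+9\eta A+3\eta A/p\le8\eta A/p.\qquad\square$$

*Proof of Theorem 3.* Take $Y=Z$. Let $W_j$ be the discrepancy of the part of the orbit between the times $\tau_{jA}$ and $\tau_{(j+1)A}$. The multiplier at time $\tau_{jA}$ is $3^{jA}$.

Since $A$ is odd, the sequence $3^{jA}\bmod2^{6A}$ runs periodically through a subgroup of index two of the odd residues. It therefore lies outside $\mathcal G$ with frequency at most $\eta$. For these $j$, formula (4.2) gives $\mathbb E[W_j\mid\mathcal F_{\tau_{jA}}]\le2A/p$. For the other $j$ we have (4.5).

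The $W_j$ have bounded second moments, and $W_j$ is $\mathcal F_{\tau_{(j+2)A}}$-measurable because $A\ge d$. The strong law for martingale differences, applied to even and odd $j$ separately, yields

$$\limsup_{N\to\infty}\frac1N\sum_{j<N}W_j\le10\eta A/p\qquad\text{a.s.}$$

By (4.2) and the Borel–Cantelli lemma, $\tau_{(N+1)A}-\tau_{NA}=o(N)$ a.s. Since $\tau_{NA}\ge NA$, formula (3.4) shows that $\limsup_t\Delta_t(Z)/t\le10\eta/p$ a.s. This holds for every $d$ and all small $\eta$, which proves the theorem. □

## 5. Descent from thin sets

In this section we prove Theorem 1 and Corollary 2. We may assume that $\varepsilon<1/10$. Put $d:=1$, $\gamma:=\varepsilon/10$ and $\eta:=\varepsilon/110$, and take $\delta$ from Lemma 5.

Write $D_i=d_0+gD_i'$, where $d_0$ is the least possible digit and $g$ is the greatest common divisor of the differences of possible digits. The nontrivial Fourier coefficients of $D_i'$ on $\mathbb Z/b\mathbb Z$ are bounded in modulus by some $\lambda<1$. Choose $r$ with $1+(b-1)\lambda^r\le2^\delta$, and put

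$$L:=\lfloor\varepsilon n/(4r)\rfloor,\qquad\ell:=\max\{i:2rgb^i<2^L\}.$$

Call a pair of integers $0\le a\le m$ *admissible* if

$$m\le(1-\varepsilon)n/\kappa,\qquad|a\log_23-(1-\kappa)m|\le\gamma n,\tag{5.1}$$

and, in the case $b=2$, also $m\ge\varepsilon n$. Note that (5.1) implies $m\le5n$.

**Lemma 14** (No admissible defects). *Outside an event whose probability is exponentially small in $k$, there is no ladder time $m$ of $N_k$ such that $(m,a_m)$ is admissible and $T^m(N_k)\in B_L$.*

*Proof.* Fix an admissible pair $(m,a)$. Put $n':=n$ for odd $b$ and $n':=\min\{n,m\}$ for $b=2$. Consider the digit positions $i$ with

$$\kappa m+\gamma n+L\le i\log_2b<n'.\tag{5.2}$$

We have $n'-\kappa m\ge0.79\,\varepsilon n$, so this interval has length at least $0.44\,\varepsilon n$. Since $r\ell\log_2b\le\varepsilon n/4$, for large $k$ it contains $r$ disjoint blocks of $\ell$ consecutive positions. Let them begin at $i_1,\ldots,i_r$.

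We apply Proposition 8 to $\Theta=\{3^aN_k/2^{m+L}\}$, with $Q=b^\ell$ and

$$V_j:=\sum_{i<\ell}D'_{i_j+i}b^i,\qquad\alpha_j:=g3^ab^{i_j}/2^{m+L}.$$

By Lemma 7, condition (i) holds with $\rho=O(2^{-(1-\delta)L})$.

To check (ii), let $1\le q\le2rb^\ell$, so that $qg<2^L$. Then $q\alpha_j$ is not an integer; for $b=2$ this uses $i_j<m$. By (5.1) and (5.2), $\alpha_j\ge1$, so the integer $q'$ nearest to $q\alpha_j$ is positive. We apply Theorem 9 to the integers $(qg)\,3^ab^{i_j}$ and $q'2^{m+L}$, which are distinct and at most $2^{10n}$. This gives

$$\|q\alpha_j\|=\frac{|qg3^ab^{i_j}-q'2^{m+L}|}{2^{m+L}}\ge\frac{C2^{-10\theta n}}{qg}\ge2^{-(1+\delta)L},$$

provided that $\theta$ is small and $k$ is large. The estimate is uniform in $m$, $a$, $j$ and $q$.

So (ii) holds with $\Gamma=2^{\delta L}$, and $\mathbb P[\Theta\in E_{m,L}]=O(n^{1/2}2^{-\delta L})$. There are $O(n^2)$ admissible pairs, so Lemma 6(b) completes the proof. □

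*Proof of Theorem 1.* For odd $b$, put $m_0:=0$.

For $b=2$, put $L_0:=2\lceil\varepsilon k\rceil$. The first $k$ parities of $N_k$ are those of $\sum_{i\ge0}D_i2^i$, which is $p$-free for some $p>0$. By Theorem 3,

$$\mathbb P[N_k\text{ is $L_0$-balanced}]\underset{k\to\infty}{\longrightarrow}1.\tag{5.3}$$

On this event, Lemma 6(a) gives a ladder time $m_0\in[\varepsilon n,L_0]$ with $\Delta_{m_0}\le2\eta m_0$. Moreover, $\Delta_t\le\eta n$ for $t\le m_0$.

From now on, we exclude the event in Lemma 14. We also assume that $N_k\ge2^{(1-\gamma)n}$, which fails with exponentially small probability.

Suppose that $m_i\in[m_0,(1-\varepsilon)n/\kappa]$ is a ladder time with $\Delta_{m_i}\le2\eta m_i$. By (3.4), the pair $(m_i,a_{m_i})$ is admissible. Hence $T^{m_i}(N_k)$ is $L$-balanced. Lemma 6(a) gives a ladder time $m_{i+1}\in(m_i,m_i+L]$ with $\Delta_{m_{i+1}}\le2\eta m_{i+1}$. By induction,

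$$|s_t+\kappa t|\le\Delta_t\le10\eta n+\eta L\le\gamma n\qquad\big(t\le(1-\varepsilon)n/\kappa\big).\tag{5.4}$$

Now $T^m(N_k)=2^{s_m}N_k+c_m/2^m$. For $m\le(1-\varepsilon)n/\kappa$, the binary logarithm of the first term is within $2\gamma n$ of $n-\kappa m$. In particular, this term is at least $2^{8\gamma n}$. By (3.3) and (5.4), the second term is at most $m2^{2\gamma n}$. This proves (1.3). For odd $b$ we did not use (5.3), so all excluded events are exponentially unlikely. □

*Proof of Corollary 2.* The law in question is the binary digit model with parameter $p$, conditioned on an event whose probability is of order $k^{-1/2}$. Exponentially unlikely events remain so under this conditioning.

The only other excluded event is the complement of the one in (5.3), which depends on the lowest $L_0\le k/2$ digits. By the local limit theorem for the binomial distribution, the conditioned law of these digits has a bounded density with respect to their unconditioned law. So (5.3) also remains valid. □

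## 6. Long stopping times

In this section we prove Theorem 4. Here the independent pieces are blocks of parities, under the law that is responsible for the exponent $h$.

Let $k=4L$ be the least multiple of four with $2^k>X$, and put $\gamma:=1/2000$. Let $\mathcal N$ be the set of integers $k\le x<2^k$ with $\sigma(x)>k+L$. For large $X$, it suffices to bound $|\mathcal N|$.

For $x\in\mathcal N$ and $m\le k+L$,

$$x\le T^m(x)\le2^{s_m}x\Big(1+\frac1{3x}\Big)^{2k}\le2^{s_m+1}x,$$

so $s_m\ge-1$.

Let $\mathbb P$ be the law on $\{0,\ldots,2^k-1\}$ under which $e_0,\ldots,e_{k-1}$ are i.i.d. with mean $\beta$. For such parities, a given word of length $m$ has probability

$$2^{-hm}\Big(\frac\beta{1-\beta}\Big)^{\beta s_m},\qquad\text{where}\quad1<\Big(\frac\beta{1-\beta}\Big)^\beta<2.\tag{6.1}$$

Therefore

$$|\mathcal N|\le2^{hk+1}\,\mathbb P[\mathcal N].\tag{6.2}$$

We first rewrite the condition on the last $L$ steps. Split the first $k$ parities into four words of length $L$, numbered $j=0,\ldots,3$. Let $V_j$ be the quantity $c_L$ from (3.1) for the $j$th word. Put $A_j:=a_{(j+1)L}$ and $a:=A_3$, so that

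$$c_k=\sum_{j=0}^32^{jL}3^{a-A_j}V_j.$$

Let $v$ be an inverse of $2^{k+L}$ modulo $3^a$, and define

$$\Theta:=\frac{vc_k}{3^a}=\sum_{j=0}^3\alpha_jV_j\in\mathbb R/\mathbb Z,\qquad\alpha_j:=\frac{v2^{jL}}{3^{A_j}}.\tag{6.3}$$

**Lemma 15** (Reading the next parities). *Let $0\le x<2^k$ and $y:=T^k(x)$. Then $\Theta$ lies in the $L$-cell with index $-3^{-a}y\bmod2^L$.*

*Proof.* The map $T$ preserves the negative integers. By (3.2), $y-3^a=T^k(x-2^k)<0$, so $0\le y<3^a$. Choose $0\le w<2^L$ such that $2^L$ divides $y+3^aw$. By (3.1), $vc_k\equiv(y+3^aw)/2^L$ modulo $3^a$. Hence $\Theta=(w+y/3^a)/2^L$ in $\mathbb R/\mathbb Z$. □

*Proof of Theorem 4.* Since $a_m-\beta m=\beta s_m$, Hoeffding's maximal inequality gives

$$\mathbb P\Big[\max_{m\le k}|s_m|>\gamma k\Big]\le2e^{-2\beta^2\gamma^2k}.\tag{6.4}$$

Outside this event, (3.3) shows that $V_j\le Q:=L2^{L+2\gamma k}$ for each $j$.

Let $\mathcal W(w)$ be the set of words of length $L$ with $w$ ones and $c_L\le Q$. The probability that one of our four words lies in a set $\mathcal W(w)$ of probability less than $2^{-\gamma k}$ is at most

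$$4(L+1)2^{-\gamma k}.\tag{6.5}$$

It remains to bound the probability of $\mathcal N$ conditional on the $j$th word lying in $\mathcal W(w_j)$ for $j=0,\ldots,3$. We may assume that each of these sets has probability at least $2^{-\gamma k}$, and that $|A_j\log_23-(j+1)L|\le\gamma k$ for each $j$. Under this conditioning, the $\alpha_j$ are deterministic and the $V_j$ are independent. We apply Proposition 8 to (6.3), with $r=3$ and $\Theta_0=\alpha_0V_0$.

*Condition* (i). Let $x_j$ be the residue modulo $2^L$ whose parities form the $j$th word. By (3.1), $V_j\equiv-3^{w_j}x_j$ modulo $2^L$. Without the conditioning, $x_j$ satisfies the assumption of Lemma 7 with $b=2$ and $\lambda=2\beta-1$. Since $1+\lambda^3<2^{0.026}$, and the conditioning costs a factor at most $2^{\gamma k}$ for each copy, we may take

$$\rho=2^{-0.974L+3\gamma k}.$$

*Condition* (ii). Let $1\le j\le3$ and $1\le q\le6Q$. Put $N:=(5-j)L\ge2L$. For large $k$, we have $q<2^N$ and $q<3^{A_j}$.

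Write $q\alpha_j\equiv z/3^{A_j}$ modulo one, with $|z|=3^{A_j}\|q\alpha_j\|$. Then $z2^N-q=z'3^{A_j}$ for some integer $z'$. By the bounds on $q$, the integers $z$ and $z'$ are nonzero and have the same sign. Hence $|z|2^N$ and $|z'|3^{A_j}$ differ by $q$, and both are at most $2^{3k}$. Theorem 9 gives

$$q|z||z'|\ge C2^{-3\theta k}|z'|3^{A_j}.$$

Thus $\|q\alpha_j\|\ge C2^{-3\theta k}/q$. Taking $\theta$ small, we see that (ii) holds with $\Gamma=2^{3\gamma k}$ for large $k$.

*The target set.* If $x\in\mathcal N$, then $s_L(T^k(x))=s_{k+L}-s_k\ge-1-\gamma k$. By (6.1), at most $2^{hL+\gamma k+1}$ words of length $L$ have this property. By Lemma 15, $\Theta$ lies in a deterministic union of at most this many $L$-cells.

Since $h<0.95$ and $7\gamma k=0.014L$, Proposition 8 bounds the conditional probability of $\mathcal N$ by

$$\big(26\cdot2^{(h-0.974)L+7\gamma k}\big)^{1/2}\le6\cdot2^{-L/200}.\tag{6.6}$$

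Each of (6.4), (6.5) and (6.6) is $O(2^{-10^{-7}k})$. By (6.2) and the inequality $2^k\le16X$, this proves (1.4). □
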